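\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}
\newcommand{\Lip}{\mathrm{Lip}}

\begin{document}

\begin{center}{\Large\sc
From the Caffarelli-Kohn-Nirenberg inequality\\
to the Poincar\'e inequality\\
on metric measure spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Suppose that the balls of a metric measure space have at most $C_0$ times the volume of Euclidean $n$-balls, and that the Caffarelli-Kohn-Nirenberg inequality holds with a constant $C$, the Euclidean one being $K_a$. We show that every ball is covered by at most $\kappa=C_0(C/K_a)^{n/(1-a)}$ large pieces, each of which satisfies a Poincar\'e inequality. The count is sharp. In particular, the Sobolev inequality implies the Poincar\'e inequality when $\kappa<2$. Decompositions of this kind characterize local Sobolev inequalities on all doubling spaces. With no assumption on the curvature, we deduce two-sided heat kernel estimates, a bound for the dimension of the space of slowly growing harmonic functions, and a rigidity theorem for Finsler manifolds.
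\bigskip

\noindent {\it Keywords}: Caffarelli-Kohn-Nirenberg inequality; Poincar\'e inequality; metric measure spaces; harmonic functions; Finsler manifolds.

\noindent {\it MSC}: 46E36, 53C23, 53C60, 58J35.
\end{abstract}

\section{Introduction and statement of main results}

Fix an integer $n\geq 3$ and a number $a\in[0,1)$, and set $p=2n/(n-2+2a)$. Denote by $K_a$ the best constant in the Caffarelli-Kohn-Nirenberg inequality \cite{CKN}
\[
\left(\int_{\mathbb R^n}\frac{|u|^p}{|x|^{ap}}\,dx\right)^{\frac1p}\leq K_a\left(\int_{\mathbb R^n}|Du|^2\,dx\right)^{\frac12},\qquad u\in C_0^\infty(\mathbb R^n),
\]
which is the Sobolev inequality when $a=0$. By Lieb \cite{Lieb}, equality holds for the functions $f_\lambda(|x|)$, where
\begin{equation}\label{extremal}
f_\lambda(\rho)=(\lambda+\rho^{b})^{\frac{2-n}{b}},\qquad b=2-ap>0,\quad \lambda>0.
\end{equation}

Throughout, $(X,d)$ is a proper metric space and $\mu$ is a Borel measure which is positive and finite on open balls. We write $\Lip(X)$ for the functions that are Lipschitz on bounded sets, $\Lip_0(X)$ for those with compact support, and $|Du|(x)=\limsup_{y\to x}|u(y)-u(x)|/d(x,y)$, with the value $0$ at isolated points. Let $\omega_n$ be the volume of the Euclidean unit ball. Our hypotheses are
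\begin{description}
\item[{\rm $({\bf CKN})_C^{x_0}$}] $\displaystyle\left(\int_X\frac{|u|^p}{d(x_0,\cdot)^{ap}}\,d\mu\right)^{\frac1p}\leq C\left(\int_X|Du|^2\,d\mu\right)^{\frac12}$ for all $u\in\Lip_0(X)$;
\item[{\rm $({\bf VG})^n_{C_0}$}] $\mu(B(x,r))\leq C_0\,\omega_nr^n$ for all $x\in X$ and $r>0$.
\end{description}

Extending results of Ledoux \cite{Ledoux} and of do Carmo and Xia \cite{dCX} on manifolds of non-negative Ricci curvature, Krist\'aly and Ohta \cite{KO} proved that $({\bf CKN})_C^{x_0}$ forces $n$-dimensional volume growth on spaces that are doubling with exponent $n$. Carron \cite{Carron} and Krist\'aly \cite{Kristaly} obtained sharp lower bounds for the asymptotic volume ratio without curvature assumptions. In the non-smooth setting these conclusions concern the size of balls only. Most of analysis on metric spaces requires in addition a Poincar\'e inequality, which expresses that balls are well connected. Doubling and Poincar\'e inequalities together imply local Sobolev inequalities \cite{HK,SC}, but the converse is false, as two copies of $\mathbb R^n$ joined by a neck show.

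Our purpose is to prove that the presence of several sheets is the only obstruction to the converse, and to count the sheets exactly. For a ball $B=B(x,r)$ let $\Lambda B=B(x,\Lambda r)$, and let $u_E$ be the mean value of $u$ on a set $E$.

\begin{definition}\rm
The space $(X,d,\mu)$ satisfies the \emph{piecewise Poincar\'e inequality} $({\bf PP})_k$ with constant $\Lambda\geq1$ if for every ball $B=B(x,r)$ there are disjoint Borel sets $E_1,\dots,E_m$, with $m\leq k$, such that
\[
B\subset E_1\cup\dots\cup E_m\subset\Lambda B,\qquad \mu(E_i)\geq\Lambda^{-1}\mu(B),
\]
and, for all $i$ and all $u\in\Lip(X)$,
\[
\int_{E_i}|u-u_{E_i}|^2\,d\mu\leq\Lambda r^2\int_{\Lambda B}|Du|^2\,d\mu.
\]
\end{definition}

We stress that the pieces $E_i$ do not depend on $u$. Here is our main result.

\begin{theorem}\label{main}
Assume that $({\bf VG})^n_{C_0}$ holds and that $({\bf CKN})_C^{x_0}$ holds for every $x_0\in X$. Put
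\[
\kappa:=C_0\,(C/K_a)^{\frac{n}{1-a}}.
\]
Then $\mu$ is Ahlfors $n$-regular, and $(X,d,\mu)$ satisfies $({\bf PP})_{\lfloor\kappa\rfloor}$ with a constant depending only on $n$, $a$ and $\kappa$.
\end{theorem}

The number $\lfloor\kappa\rfloor$ cannot be lowered (Example~\ref{example}). The case of one piece deserves a separate statement.

\begin{corollary}\label{cor}
If $\kappa<2$ in Theorem~$\ref{main}$, then for every ball $B$ of radius $r$,
\[
\int_B|u-u_B|^2\,d\mu\leq\Lambda r^2\int_{\Lambda B}|Du|^2\,d\mu\qquad\text{for all}\ u\in\Lip(X).
\]
This fails for $\kappa=2$.
\end{corollary}

Thus, for $\kappa<2$, the space is quasiconvex and carries a measurable differentiable structure (Cheeger \cite{Cheeger}), and it supports a $(1,s)$-Poincar\'e inequality for some $s<2$ (Keith and Zhong \cite{KZ}).

If one gives up the sharp count, the decomposition holds under any doubling volume growth, and it is then a characterization. Consider the local Sobolev inequality
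\begin{description}
\item[{\rm $({\bf S})$}] there are $q>2$ and $S>0$ such that, for every ball $B$ of radius $r$ and every $u\in\Lip_0(X)$ supported in $B$,
\[
\left(\frac1{\mu(B)}\int_B|u|^q\,d\mu\right)^{\frac2q}\leq\frac S{\mu(B)}\int_B\big(r^2|Du|^2+u^2\big)\,d\mu.
\]
\end{description}

\begin{theorem}\label{char}
If $\mu$ is doubling, then $({\bf S})$ holds if and only if $({\bf PP})_k$ holds for some $k$. If $\mu(B(x,r))$ is comparable to $r^n$ for all $x\in X$ and $r>0$, these conditions are also equivalent to the validity of $({\bf CKN})_C^{x_0}$ for some $C$ and all $x_0$.
\end{theorem}

\begin{remark}\rm
(a) On a complete non-compact Riemannian manifold, doubling together with the Poincar\'e inequality is equivalent to two-sided Gaussian bounds for the heat kernel, by Grigor'yan and Saloff-Coste \cite{G91,SC}. Doubling together with $({\bf S})$ is equivalent to doubling together with the Gaussian upper bound \cite{G94,SC}. So Theorem~\ref{char} says that the upper bound corresponds to finitely many pieces, while the two-sided bound corresponds to a single piece.

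(b) In \cite{KO} the inequality and the unit density of $\mu$ are assumed at one point. We need them at all points: the doubling and density hypotheses of \cite{KO}, imposed everywhere, imply $({\bf VG})^n_{C_0}$. For $a=0$ the inequality does not involve $x_0$.

(c) The closest precedent known to us is Menne's Sobolev-Poincar\'e inequality with several medians on varifolds \cite[Theorem~10.7]{Menne}, in which a given function is compared with finitely many constants whose number is controlled by the mass. Its proof rests on an isoperimetric inequality, which is not available here. Deducing a Poincar\'e inequality from indecomposability by compactness is an idea of Bombieri and Giusti \cite{BG}. The differential inequality in Step~3 is the one of \cite{Ledoux,dCX,KO}; we apply it to each sheet separately and add the results.

(d) Since we argue by compactness, $\Lambda$ is not explicit.
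\end{remark}

We give two applications to smooth spaces.

\begin{theorem}\label{riem}
Let $(M,g)$ be a connected complete $n$-dimensional Riemannian manifold which satisfies the Sobolev inequality $($the case $a=0)$ with constant $C$.
\begin{enumerate}[{\rm(i)}]
\item If $({\bf VG})^n_{C_0}$ holds and $C_0(C/K_0)^n<2$, then the parabolic Harnack inequality holds, and for some $A\geq1$ the heat kernel satisfies
\[
A^{-1}t^{-\frac n2}e^{-Ad(x,y)^2/t}\leq h_t(x,y)\leq At^{-\frac n2}e^{-d(x,y)^2/(At)}.
\]
\item Suppose only that, for some $o\in M$,
\[
\kappa_\infty:=(C/K_0)^n\limsup_{r\to\infty}\frac{\mathrm{vol}(B(o,r))}{\omega_nr^n}<\infty.
\]
Then there is $\alpha=\alpha(n,\kappa_\infty)>0$ such that the harmonic functions of growth $O(d(o,\cdot)^\alpha)$ form a space of dimension at most $\kappa_\infty$. Moreover, $M$ has at most $\kappa_\infty$ ends.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{fins}
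Let $(M,F)$ be a connected complete reversible $n$-dimensional Finsler manifold with a positive smooth measure $\mu$. If $({\bf VG})^n_1$ holds and $({\bf CKN})^{x_0}_{K_a}$ holds for every $x_0\in M$, then the flag curvature vanishes. If moreover $(M,F)$ is a Berwald space, then it is a Minkowski space.
\end{theorem}

\begin{remark}\rm
(a) Applied to the constant functions, Theorem~\ref{riem}(ii) gives back the bound $\kappa_\infty\geq1$ of \cite{Carron,Kristaly}. The catenoid shows that the threshold $2$ is optimal both in (i) and for the Liouville property.

(b) Theorem~\ref{fins} reaches the conclusions of \cite[Theorems~1.3 and 1.4]{KO} with a volume bound in place of the Ricci curvature bound. We do not settle whether the Berwald assumption can be removed from its last assertion.
\end{remark}

Section~\ref{sect-2} contains the proofs of Theorems~\ref{main} and \ref{char}. The applications and the examples are treated in Section~\ref{sect-3}.

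\section{Proof of Theorems~\ref{main} and \ref{char}}\label{sect-2}

There are six steps. The letter $A$ denotes positive constants which depend only on the data and may change from line to line. We use the rules $|D(u+v)|\leq|Du|+|Dv|$, $|D(uv)|\leq|u||Dv|+|v||Du|$ and $|D(\varphi\circ u)|\leq\Lip(\varphi)|Du|$.

\begin{step}\rm
Assume the hypotheses of Theorem~\ref{main}. Since $\frac12-\frac1p=\frac{1-a}n$, multiplying $\mu$ by $(C/K_a)^{n/(1-a)}$ reduces us to
\begin{equation}\label{normal}
C=K_a,\qquad C_0=\kappa.
\end{equation}
Both hypotheses are invariant under the rescaling $(d,\mu)\mapsto(r^{-1}d,r^{-n}\mu)$.

Put $r_l=(1+2^{-l})/2$ and $v_l=\mu(B(x,r_l))$ for $l\geq0$. Testing $({\bf CKN})^x_{K_a}$ with a $2^{l+3}$-Lipschitz function which is supported in $B(x,r_l)$ and equals $1$ on $B(x,r_{l+1})$, we get
\[
v_{l+1}\leq\big(K_a^2\,4^{l+3}v_l\big)^{p/2}.
\]
As $p>2$, this forces $v_l\to0$ if $v_0$ is below a constant $c(n,a)>0$. But $v_l\geq\mu(B(x,1/2))>0$. After rescaling, we conclude that
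\begin{equation}\label{ahlfors}
c(n,a)\,r^n\leq\mu(B(x,r))\leq\kappa\,\omega_nr^n\qquad\text{for all}\ x\in X,\ r>0.
\end{equation}
In particular $\mu$ is doubling. Since $d(x,\cdot)^{-ap}\geq r^{-ap}$ on $B(x,r)$, we also obtain $({\bf S})$ with $q=p$. All constants depend only on $n$, $a$ and $\kappa$.
\end{step}

\begin{step}\rm
Now let $(X,d,\mu)$ be any space with doubling constant $C_D$ which satisfies $({\bf S})$. Fix $\delta\in(0,1)$ so small that $C_D(35S\delta)^{q/2}\leq\delta$. For $u\in\Lip(X)$ and $s>0$, define the Borel function
\[
I_su(y):=\delta^{-\frac12}\sum_{l=0}^\infty2^{-l}s\left(\frac1{\mu(B(y,2^{-l}s))}\int_{B(y,2^{-l}s)}|Du|^2\,d\mu\right)^{\frac12}.
\]
We have $\mu(B(z,\rho))\leq C_D\,\mu(B(y,\rho))$ whenever $d(y,z)<\rho$. So the Minkowski inequality and Fubini's theorem give
\begin{equation}\label{L2}
\|I_su\|_{L^2(B(x,R))}\leq As\,\big\||Du|\big\|_{L^2(B(x,R+s))}.
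\end{equation}
We claim that, for all $t\in\mathbb R$,
\begin{equation}\label{point}
\mu(\{u>t\}\cap B(y,s))\leq\delta\mu(B(y,s))\quad\Longrightarrow\quad u(y)\leq t+I_su(y).
\end{equation}
The argument is of De Giorgi type. Let $B=B(y,s)$, and take $h>0$ with $h^2\delta\mu(B)\geq s^2\int_B|Du|^2\,d\mu$. Apply $({\bf S})$ to the product of $\min\{(u-t)_+/h,1\}$ and $\min\{(3-4d(y,\cdot)/s)_+,1\}$. This yields
\[
\left(\frac{\mu(\{u>t+h\}\cap\frac12B)}{\mu(B)}\right)^{\frac2q}\leq S(2\delta+32\delta+\delta).
\]
By the choice of $\delta$, the hypothesis of \eqref{point} therefore holds with $(t+h,s/2)$ in place of $(t,s)$. Iterating, we find for each $\varepsilon>0$ that every ball $B(y,2^{-l}s)$ contains a point where $u\leq t+I_su(y)+\varepsilon$. Since $u$ is continuous, \eqref{point} follows.
\end{step}

\begin{step}\rm
Next we count sheets. Consider a sequence of pointed spaces $(X_j,d_j,\mu_j,x_j)$, and write $B_R$ for $B(x_j,R)\subset X_j$. A sequence $u_j\in\Lip(X_j)$ is called \emph{null} if $\int_{B_R}|Du_j|^2\,d\mu_j\to0$ for every $R$. A \emph{splitting of order $m$} consists of $m$ null sequences $w_j^1,\dots,w_j^m$ with values in $[0,1]$ such that $w_j^iw_j^l=0$ for $i\neq l$ and, for some $R$,
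\[
\liminf_{j\to\infty}\int_{B_R}w_j^i\,d\mu_j>0,\qquad i=1,\dots,m.
\]

\begin{lemma}\label{rough}
If all $X_j$ are as in Step~$2$, with the same constants, and $\mu_j(B_1)$ is bounded, then every splitting has order at most $C_D^2/\delta$.
\end{lemma}

\noindent{\it Proof.} For some $c>0$ and all large $j$, the set $\{w_j^i>c\}\cap B_R$ has measure at least $c$. By \eqref{L2} it eventually contains a point $y$ with $I_Rw_j^i(y)<c$. Then \eqref{point} with $t=0$ gives
\[
\mu_j(\{w_j^i>0\}\cap B_{2R})\geq\delta\mu_j(B(y,R))\geq\delta C_D^{-2}\mu_j(B_{2R}).
\]
These $m$ sets are disjoint. \hfill$\square$
\medskip

The sharp count comes from a one-dimensional statement. Put $N=n/(1-a)$. For a Borel measure $\nu$ on $[0,\infty)$ with $\nu([0,\rho))\leq A\rho^n$ for all $\rho>0$, set
\[
Q_\nu(\lambda)=\int(\lambda+\rho^b)^{1-N}\rho^{-ap}\,d\nu(\rho),\qquad P_\nu(\lambda)=\int(\lambda+\rho^b)^{-N}\rho^{-ap}\,d\nu(\rho).
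\]
These integrals converge, because $ap<n$ and $(n-ap)/b=N/2<N-1$. Denote by $Q_E$ and $P_E$ the functions associated with the Euclidean measure $n\omega_n\rho^{n-1}\,d\rho$. The integrand of $Q_\nu$ decreases in $\rho$, so
\begin{equation}\label{mono}
\nu([0,\rho))\leq\kappa\,\omega_n\rho^n\ \text{ for all }\rho\quad\Longrightarrow\quad Q_\nu\leq\kappa\,Q_E.
\end{equation}

\begin{lemma}\label{ode}
Suppose that $\nu\neq0$ is as above and that
\begin{equation}\label{oneD}
\left(\int|f|^p\rho^{-ap}\,d\nu\right)^{\frac2p}\leq K_a^2\int(f')^2\,d\nu
\end{equation}
for all the functions $f=f_\lambda$ in \eqref{extremal}. Then $Y:=Q_\nu/Q_E$ satisfies $\liminf_{\lambda\to\infty}Y(\lambda)\geq1$. If $Y(\lambda_0)<1$ for some $\lambda_0$, then $Y(\lambda)\to0$ as $\lambda\to0$.
\end{lemma}

\noindent{\it Proof.} One computes $f_\lambda^p=(\lambda+\rho^b)^{-N}$ and $(f_\lambda')^2=(n-2)^2\rho^{b-ap}(\lambda+\rho^b)^{-N}$. Hence \eqref{oneD} reads
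\[
P_\nu^{2/p}\leq K_a^2(n-2)^2(Q_\nu-\lambda P_\nu),
\]
and equality holds for the Euclidean measure. We have $Q_\nu'=-(N-1)P_\nu$, and by scaling $Q_E(\lambda)=\lambda^{-\sigma}Q_E(1)$ with $\sigma=N/2-1>0$. Thus $\lambda P_E=\theta Q_E$, where $\theta=\sigma/(N-1)\in(0,1)$. Put $Z=P_\nu/P_E$. Dividing the inequality by the Euclidean identity, and differentiating $Y$, we get
\[
Y\geq\Phi(Z):=(1-\theta)Z^{2/p}+\theta Z,\qquad\lambda Y'=\sigma(Y-Z).
\]
The function $\Phi$ is increasing, $\Phi(1)=1$, and $\Phi(Z)>Z$ for $0<Z<1$. Therefore
\[
\frac{dY}{d\log\lambda}\geq\sigma\big(Y-\Phi^{-1}(Y)\big),
\]
where the right-hand side is a continuous function of $Y$, positive on $(0,1)$. As $Y>0$, both assertions follow. \hfill$\square$

\begin{lemma}\label{sharp}
Assume that each $X_j$ satisfies $({\bf CKN})^{x_j}_{K_a}$ and that $\mu_j(B_R)\leq\kappa\,\omega_nR^n$ for all $R\geq1$. Then every splitting has order at most $\kappa$.
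\end{lemma}

\noindent{\it Proof.} Put $\rho_j=\max\{d_j(x_j,\cdot),1\}$. After passing to a subsequence, the image of $\mu_j$ under $(\rho_j,w_j^i)$ converges vaguely to a Radon measure $\pi^i$ on $[1,\infty)\times[0,1]$, for each $i$. Let $f\in C^1([1,\infty))$ have compact support, and let $\varphi_\varepsilon(t)=\min\{t/\varepsilon,1\}$. The function $u=f(\rho_j)\varphi_\varepsilon(w_j^i)$ belongs to $\Lip_0(X_j)$, and
\[
|Du|\leq|f'(\rho_j)|\varphi_\varepsilon(w_j^i)+\varepsilon^{-1}|f(\rho_j)||Dw_j^i|.
\]
The last term tends to $0$ in $L^2$. Since $\rho_j^{-ap}\leq d_j(x_j,\cdot)^{-ap}$, the inequality $({\bf CKN})^{x_j}_{K_a}$ gives in the limit
\[
\left(\int|f(\rho)|^p\varphi_\varepsilon(t)^p\rho^{-ap}\,d\pi^i\right)^{\frac2p}\leq K_a^2\int f'(\rho)^2\varphi_\varepsilon(t)^2\,d\pi^i.
\]
Letting $\varepsilon\to0$, we obtain \eqref{oneD} for $f$ and the measure $\nu^i(E):=\pi^i(E\times(0,1])$. This measure is non-zero by the definition of a splitting.

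Because $\sum_i\varphi_\varepsilon(w_j^i)\leq1$, we have $\sum_i\nu^i([0,\rho))\leq\kappa\,\omega_n\rho^n$ for all $\rho$. In particular, cutting off $f_\lambda$ between $R$ and $2R$ costs an energy $O(R^{2-n})$, so \eqref{oneD} holds for $f_\lambda$ and $\nu^i$. Lemma~\ref{ode} and \eqref{mono} now give
\[
m\leq\sum_{i=1}^m\liminf_{\lambda\to\infty}\frac{Q_{\nu^i}(\lambda)}{Q_E(\lambda)}\leq\kappa.\eqno{\square}
\]
\end{step}

\begin{step}\rm
We begin the proof of $({\bf PP})_k$, treating two cases together. For Theorem~\ref{main}, take $k=\lfloor\kappa\rfloor$ and consider all spaces satisfying its hypotheses with \eqref{normal}. For Theorem~\ref{char}, take $k=\lfloor C_D^2/\delta\rfloor$ and consider all spaces as in Step~2 with given constants.

Suppose that no $\Lambda$ works for the whole class. After rescaling, we find spaces $X_j$ in the class such that the ball $B_1=B(x_j,1)$ has no decomposition as in $({\bf PP})_k$ with constant $j$, and such that $\mu_j(B_1)$ stays between two positive constants. By doubling, $\mu_j(B_R)$ is bounded for each $R$.

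The constant function $1$ is a splitting of order one. By Lemma~\ref{sharp} or Lemma~\ref{rough}, no subsequence has a splitting of order greater than $k$. Pass to a subsequence having a splitting $w^1,\dots,w^m$ of the largest possible order $m\leq k$. Then \emph{no further subsequence has a splitting of order $m+1$}. From now on we often omit the index $j$. We draw two consequences.

First, the sheets fill the space. For a small fixed $\varepsilon>0$, the sequences $(w^i-\varepsilon)_+$ still form a splitting. The sequence $(1-\varepsilon^{-1}\sum_iw^i)_+$ is null, and its product with each of them vanishes. By maximality its integral over every $B_R$ tends to $0$. Replace $w^i$ by $\min\{2w^i/\varepsilon,1\}$, and put $G^i=\{w^i=1\}$. Then
\begin{equation}\label{fill}
\mu\Big(B_R\setminus\bigcup_iG^i\Big)\to0\ \text{ for every }R,\qquad\mu(G^i\cap B_{R_0})\geq c_0
\end{equation}
for some $R_0\geq1$, $c_0>0$ and all large $j$.

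Second, null sequences are almost constant on each sheet. Let $c_i(u)$ be the least median of $u$ on $G^i\cap B_{R_0}$. If $u$ is null along some subsequence, then along that subsequence
\begin{equation}\label{const}
\mu\big(G^i\cap B_{R_0+1}\cap\{|u-c_i(u)|>1\}\big)\to0.
\end{equation}
Indeed, put $g=2(u-c_i(u))-1$. The sequences $w^i\min\{g_+,1\}$ and $w^i\min\{g_-,1\}$ are null and have zero product. The second one equals $1$ on $G^i\cap\{u\leq c_i(u)\}$, so its integral over $B_{R_0}$ is at least $c_0/2$. The first one equals $1$ on $G^i\cap\{u>c_i(u)+1\}$. If this set had measure bounded below in $B_{R_0+1}$ along a subsequence, we could replace $w^i$ by these two sequences and obtain a splitting of order $m+1$. The set $\{u<c_i(u)-1\}$ is handled symmetrically.

We now make \eqref{const} uniform. By doubling, $\mu(B(y,1))\geq c_1>0$ for all $y\in B_{R_0}$ and all $j$. Fix $\eta>0$ with $(m+1)\eta<\min\{c_0,\delta c_1\}$. We claim that there is $L\geq R_0+1$ such that, for all large $j$, all $i$ and all $u\in\Lip(X_j)$,
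\begin{equation}\label{weak}
\mu\big(G^i\cap B_{R_0+1}\cap\{|u-c_i(u)|>e(u)\}\big)\leq\eta,\qquad e(u):=L\,\big\||Du|\big\|_{L^2(B_L)}.
\end{equation}
Otherwise, for each large integer $L$ there are an index $j_L\geq L$ and a function $u_L$ on $X_{j_L}$ violating \eqref{weak}. The violation persists if $e(u_L)$ is replaced by a slightly larger number $e_L$. Then $u_L/e_L$ is a null sequence, and it contradicts \eqref{const}.
\end{step}

\begin{step}\rm
It remains to assign each point to a sheet, independently of the function. Fix a large $j$. For $y\in B_{R_0}$, put
\[
\|u\|_y:=e(u)+I_1u(y).
\]
This expression is homogeneous and subadditive in $u$. Let $v=\min_i|u-c_i(u)|$, so that $|Dv|\leq|Du|$. By \eqref{fill} and \eqref{weak},
\[
\mu(\{v>e(u)\}\cap B(y,1))\leq(m+1)\eta\leq\delta\mu(B(y,1)).
\]
Hence \eqref{point} gives
\begin{equation}\label{some}
\min_i|u(y)-c_i(u)|\leq\|u\|_y\qquad\text{for all}\ y\in B_{R_0},\ u\in\Lip(X_j).
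\end{equation}
Consider the Borel sets
\[
H_i(u):=\{y\in B_{R_0}:|u(y)-c_i(u)|\leq7m^2\|u\|_y\}.
\]
We claim that for \emph{arbitrary} functions $u_1,\dots,u_m\in\Lip(X_j)$,
\begin{equation}\label{cover}
H_1(u_1)\cup\dots\cup H_m(u_m)=B_{R_0}.
\end{equation}

Suppose that $y\in B_{R_0}$ lies in none of these sets, and put $\alpha_{il}=u_l(y)-c_i(u_l)$. After multiplying each $u_i$ by a positive number, we have $|\alpha_{ii}|=7m^2$ and $\|u_i\|_y<1$. For each $i$, the set of $t\in[0,1]^m$ with $|\sum_l\alpha_{il}t_l|\leq3m$ has Lebesgue measure at most $6/(7m)$. So we can choose $t\in[0,1]^m$ such that
\[
\Big|\sum_l\alpha_{il}t_l\Big|>3m\qquad\text{for every}\ i.
\]
Let $u=\sum_lt_lu_l$; then $e(u)\leq\|u\|_y\leq m$. Since $(m+1)\eta<c_0$, each $G^i\cap B_{R_0}$ contains a point outside the exceptional sets in \eqref{weak} of all the functions $u,u_1,\dots,u_m$. Evaluating at this point, we get
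\[
\Big|c_i(u)-\sum_lt_lc_i(u_l)\Big|\leq e(u)+\sum_lt_le(u_l)\leq2m.
\]
Thus $|u(y)-c_i(u)|>m\geq\|u\|_y$ for every $i$. This contradicts \eqref{some} and proves \eqref{cover}.

Among the intersections of countably many sets of the form $H_i(u)$, choose one of least measure, and call it $H_i$. Then $\mu(H_i\setminus H_i(u))=0$ for every $u$, and $H_1\cup\dots\cup H_m=B_{R_0}$ by \eqref{cover}. Integrating the inequality that defines $H_i(u)$ and using \eqref{L2}, we obtain
\begin{equation}\label{strong}
\int_{H_i}|u-c_i(u)|^2\,d\mu\leq\Lambda_0\int_{B_L}|Du|^2\,d\mu\qquad\text{for all}\ u\in\Lip(X_j),
\end{equation}
with $\Lambda_0$ independent of $j$.

For $l\neq i$ we have $c_l(w^i)=0$, so \eqref{strong} applied to $w^i$ on $H_l$ shows that $\mu(H_l\cap G^i)\to0$. By \eqref{fill}, the disjoint sets $E_i=H_i\setminus\bigcup_{l<i}H_l$ therefore have measure at least $c_0/2$ for large $j$. Their union is $B_{R_0}\supset B_1$. They satisfy \eqref{strong}, in which $c_i(u)$ may be replaced by $u_{E_i}$, since the mean minimizes the $L^2$ distance. So $B_1$ has a decomposition as in $({\bf PP})_k$ with a constant independent of $j$, which is a contradiction.

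This proves Theorem~\ref{main} and the implication $({\bf S})\Rightarrow({\bf PP})_k$ in Theorem~\ref{char}. The inequality in Corollary~\ref{cor} is the case $k=1$.
\end{step}

\begin{step}\rm
Finally, assume that $\mu$ is doubling and that $({\bf PP})_k$ holds. Let $u\in\Lip_0(X)$ and $\Omega=\{u\neq0\}$. Suppose that $s>0$ satisfies $\mu(B(y,s))\geq2\Lambda\mu(\Omega)$ for all $y\in\Omega$. Then $u$ vanishes on at least half of each piece $E$ of such a ball, whence $\int_Eu^2\,d\mu\leq3\int_E|u-u_E|^2\,d\mu$. Cover $\Omega$ by the balls of radius $s$ centred on a maximal $s$-separated subset of $\Omega$. Their dilates by $\Lambda$ have bounded overlap, so
\begin{equation}\label{FK}
\int_Xu^2\,d\mu\leq As^2\int_X|Du|^2\,d\mu.
\end{equation}

Let $u$ be supported in $B=B(x,r)$, and normalize $\mu(B)=1$. By doubling there is $\gamma>2$ such that $\mu(B(y,s))\geq A^{-1}(s/r)^\gamma$ for $y\in B$ and $s\leq r$. If $\mu(\Omega)$ is small, we may thus take $s=Ar\mu(\Omega)^{1/\gamma}$ in \eqref{FK}. This gives
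\[
\int_Xu^2\,d\mu\leq A\mu(\Omega)^{2/\gamma}\,\mathcal E(u),\qquad\mathcal E(u):=\int_X\big(r^2|Du|^2+u^2\big)\,d\mu,
\]
an inequality which is trivial when $\mu(\Omega)$ is not small.

We conclude by the truncation method of \cite{BCLS}. For $l\in\mathbb Z$, set $u_l=\min\{(|u|-2^l)_+,2^l\}$ and $m_l=\mu(\{|u|>2^l\})$, and let $\tau=1-2/\gamma$. Then $\sum_l\mathcal E(u_l)\leq2\mathcal E(u)$ and $4^lm_{l+1}\leq Am_l^{1-\tau}\mathcal E(u_l)$. The latter can be written as
\[
4^lm_{l+1}^\tau\leq\big(A\mathcal E(u_l)\big)^\tau\big(4^lm_l^\tau\big)^{1-\tau}.
\]
The sum $T=\sum_l4^lm_l^\tau$ is finite, and H\"older's inequality gives $T\leq A\mathcal E(u)$. Since $\|u\|^2_{L^{2/\tau}}\leq AT$, we obtain $({\bf S})$ with $q=2/\tau$.

If $\mu(B(x,r))$ is comparable to $r^n$ for all $r$, we may take $s=A\mu(\Omega)^{1/n}$ in \eqref{FK}, for every $u\in\Lip_0(X)$. The same argument then gives $\sum_l4^lm_l^{1-2/n}\leq A\int_X|Du|^2\,d\mu$. The upper volume bound yields $\int_Ed(x_0,\cdot)^{-ap}\,d\mu\leq A\mu(E)^{1-ap/n}$ for all Borel sets $E$, and $\frac2p(1-\frac{ap}n)=1-\frac2n$. Hence
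\[
\left(\int_X\frac{|u|^p}{d(x_0,\cdot)^{ap}}\,d\mu\right)^{\frac2p}\leq A\Big(\sum_l2^{lp}m_l^{1-ap/n}\Big)^{\frac2p}\leq A\sum_l4^lm_l^{1-2/n}.
\]
So $({\bf CKN})^{x_0}_C$ holds for all $x_0$. That this in turn implies $({\bf S})$ was shown in Step~1. \hfill$\square$
\end{step}

\section{Applications: Riemannian and Finsler manifolds}\label{sect-3}

\subsection{Proof of Theorem~\ref{riem}}

Part (i) follows from \eqref{ahlfors}, Corollary~\ref{cor} and the theorem of Grigor'yan and Saloff-Coste \cite{G91,SC}, by which doubling and the Poincar\'e inequality imply the parabolic Harnack inequality and two-sided Gaussian bounds.

For part (ii) we use the measure $\mu=(C/K_0)^n\mathrm{vol}$, whose Sobolev constant is $K_0$. Let $k=\lfloor\kappa_\infty\rfloor$, and fix $\kappa\in(\kappa_\infty,k+1)$. Suppose that no $\alpha$ works. Then there are manifolds $M_j$ as in the statement, with the given $n$ and $\kappa_\infty$, each carrying a $(k+1)$-dimensional space $W_j$ of harmonic functions of growth $O(d(o,\cdot)^{1/j})$. We construct a splitting of order $k+1$, contradicting Lemma~\ref{sharp}.

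We first select a scale, in the manner of Colding and Minicozzi \cite{CM}. For large $R$, the expression $\|u\|_R=\sup_{B(o,R)}|u|$ is a norm on $W_j$. Its unit ball $\mathcal B_R$ shrinks as $R$ grows, and has volume $|\mathcal B_R|\geq c_jR^{-(k+1)/j}$ with $c_j>0$. Hence, for $j\geq2$, there are arbitrarily large $R$ with
\[
|\mathcal B_{jR}|\geq j^{-(k+2)/j}|\mathcal B_R|.
\]
Choose such an $R$ so large that $\mu(B(o,\rho))\leq\kappa\,\omega_n\rho^n$ for $\rho\geq R$, and rescale so that $R=1$. The bodies $\mathcal B_j\subset\mathcal B_1$ are symmetric and convex, and their volume ratio tends to $1$. Therefore $\|\cdot\|_j\leq(1+\varepsilon_j)\|\cdot\|_1$ on $W_j$ for some positive numbers $\varepsilon_j\to0$.

By the Dvoretzky-Rogers lemma \cite{DR}, every $(k+1)$-dimensional normed space has a Euclidean norm $|\cdot|\geq\|\cdot\|$ and vectors $u_0,\dots,u_k$ such that $|u_i|=\|u_i\|=1$ and $\langle u_i,u_l\rangle^2\leq k/(k+1)$ for $i\neq l$. Apply this to $(W_j,\|\cdot\|_1)$, and change signs so that $\sup_{B_1}u_i=1$. Then $\|u_i+u_l\|_1\leq2-4c$ for $i\neq l$, where $c\in(0,1/2)$ depends only on $k$. For large $j$, the sets $\{u_i>1-c\}$ are thus disjoint in $B_j$.

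On $B_j$, the function $h_i=-\log(1+2\varepsilon_j-u_i)$ solves $\Delta h_i=|\nabla h_i|^2$. Multiplying by the square of a cut-off function, we get
\[
\int_{B_R}|\nabla h_i|^2\,d\mu\leq AR^{n-2}\qquad\text{for}\ 1\leq R\leq j/4.
\]
Let $\chi_j$ be a Lipschitz function with values in $[0,1]$ which is supported in $B_j$ and equals $1$ on $B_{j/2}$. Put
\[
w_j^i=\chi_j\min\left\{1,\frac{(h_i-\log(1/c))_+}{\log(c/(3\varepsilon_j))}\right\}.
\]
These sequences are null, and $w_j^i$ vanishes where $u_i\leq1-c$, so their pairwise products vanish. Moreover $w_j^i=1$ on $\{u_i\geq1-\varepsilon_j\}\cap B_2$.

The function $v=(u_i-1+\varepsilon_j)_+$ is subharmonic, with $\sup_{B_1}v=\varepsilon_j$ and $\sup_{B_2}v\leq2\varepsilon_j$. Moser's mean value inequality $\sup_{B_1}v^2\leq A\int_{B_2}v^2\,d\mu$ needs only the Sobolev inequality (see \cite{SC}). It gives $\mu(\{u_i>1-\varepsilon_j\}\cap B_2)\geq1/(4A)$. We have obtained a splitting of order $k+1>\kappa$, as required.

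Finally, suppose that the complement of a compact set in $M$ has $m$ unbounded components. For each of them, take a Lipschitz function $w^i$ with values in $[0,1]$ which is supported in that component and equals $1$ on it outside a compact set. In the rescaled spaces $(M,j^{-1}d,j^{-n}\mu,o)$ these functions are null sequences, since $n\geq3$. Each component contains a ball of radius $j/2$ centred at distance $j$ from $o$, and the lower bound in \eqref{ahlfors} used only the Sobolev inequality. So the $w^i$ form a splitting, and $m\leq\kappa$ by Lemma~\ref{sharp}. Hence $m\leq k$. \hfill$\square$

\subsection{Proof of Theorem~\ref{fins}}

We refer to \cite{BCS,Shen} for the facts from Finsler geometry used below. Fix $x\in M$, put $\rho=d_F(x,\cdot)$, and let $\nu$ be the image of $\mu$ under $\rho$. Truncating $f_\lambda(\rho)$ near $x$ and near infinity, we see that $\nu$ satisfies \eqref{oneD}. By \eqref{ahlfors}, the function $Y$ of Lemma~\ref{ode} is at most $1$ and is bounded away from $0$. Hence $Y\equiv1$, which forces
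\begin{equation}\label{exact}
\mu(B(x,r))=\omega_nr^n\qquad\text{for all}\ r>0.
\end{equation}

It follows that $f_1(\rho)$ achieves equality in $({\bf CKN})^x_{K_a}$, both sides having their Euclidean values. We vary it by smooth functions supported in a punctured normal ball around $x$, where $\rho$ is smooth. With $\Delta\rho=\mathrm{div}_\mu\nabla\rho$, the Euler-Lagrange equation reads
\[
f_1''(\rho)+f_1'(\rho)\Delta\rho=-\beta f_1(\rho)^{p-1}\rho^{-ap},
\]
where the multiplier $\beta$ is the same as in $\mathbb R^n$. Comparing with the Euclidean equation, we find $\Delta\rho=(n-1)/\rho$ near $x$.

Let $\zeta$ be a unit speed geodesic with $\zeta(0)=x$, and write $\mu=e^{-\psi}\mathrm{vol}_{g_{\dot\zeta}}$ along $\zeta$. Work in a parallel $g_{\dot\zeta}$-orthonormal frame of $\dot\zeta^\perp$. The shape operator of the spheres around $x$ is a symmetric matrix $t^{-1}I+W(t)$ with $W(t)=O(t)$. Denoting by $\mathcal R$ the flag curvature operator, we have
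\[
\Delta\rho=\frac{n-1}t+\mathrm{tr}\,W-\psi',\qquad W'+\frac2tW+W^2+\mathcal R=0,
\]
the second relation being the Riccati equation. Thus $\mathrm{tr}\,W=\psi'$, and $t\to0$ gives $\psi'(0)=0$. Since $x$ and $\zeta$ are arbitrary, $\psi'\equiv0$, and so $\mathrm{tr}\,W\equiv0$. The trace of the Riccati equation becomes $\mathrm{tr}(W^2)=-\mathrm{Ric}(\dot\zeta)$. Letting $t\to0$ again, we get $\mathrm{Ric}\equiv0$. Consequently $W\equiv0$ and $\mathcal R\equiv0$, so the flag curvature vanishes.

A Berwald space of zero flag curvature is locally Minkowski \cite[Section~10.5]{BCS}. In that case the universal cover of $M$ is a Minkowski space, and $\mu$ lifts to a Lebesgue measure because $\psi'\equiv0$. A non-trivial deck transformation would make $\mu(B(x,r))/r^n$ smaller for large $r$ than for small $r$, contrary to \eqref{exact}. \hfill$\square$
\medskip

We end with the examples that show the optimality of our bounds.

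\begin{example}\label{example}\rm
(a) Glue $k$ copies of $\mathbb R^n$ at their origins, and equip the result with the length metric and the sum of the Lebesgue measures. Clearly $({\bf VG})^n_k$ holds. Given $x_0$, apply the Euclidean inequality on each copy, using $d(x_0,y)\geq|y|$ on the copies that do not contain $x_0$. Summing and using $p>2$, we obtain $({\bf CKN})^{x_0}_{K_a}$. Thus $\kappa=k$.

Points have zero capacity in $\mathbb R^n$, so the characteristic function of each copy is a limit in $L^2_{\rm loc}$ of Lipschitz functions whose energy tends to $0$. Hence every piece lies in a single copy, up to a null set, and a ball centred at the origin needs $k$ pieces. For $k=2$ this proves the last assertion of Corollary~\ref{cor}.

(b) Let $M\subset\mathbb R^{n+1}$ be the $n$-dimensional catenoid. It has two asymptotically planar ends, so the monotonicity formula gives $({\bf VG})^n_2$. By Brendle \cite{Brendle}, minimal hypersurfaces satisfy the sharp Euclidean isoperimetric inequality. Symmetrization then gives the Sobolev inequality with $C=K_0$. Hence $\kappa=\kappa_\infty=2$. Since $n\geq3$, the height is a bounded non-constant harmonic function on $M$. So the Harnack and Poincar\'e inequalities fail, and both bounds in Theorem~\ref{riem}(ii) are attained.
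\end{example}

\end{document}
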